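\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Db}{\mathbf{D}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\pb}{\mathbf{p}}
\newcommand{\vb}{\mathbf{v}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Es}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
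\numberwithin{equation}{section}

\title[Exponential mixing for the relativistic Langevin equation]{Exponential mixing and uniform-in-time Newtonian limit for the relativistic Langevin equation with singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ relativistic particles with confinement, singular repulsion, and additive or multiplicative noise. Algebraic mixing was known for large values of the speed of light $c$ and, when $N\ge2$, for a restricted class of interactions. We prove exponential mixing for all $N$, all dimensions and all $c$, including Lennard-Jones, Coulomb and logarithmic interactions. The constants stay bounded as $c\to\infty$. For additive noise the rate has order $\min\{1,c^2\}$, which is sharp as $c\to0$. We also prove the Newtonian limit in total variation, uniformly over $t\ge1$. It holds at the optimal rate $c^{-2}$, except for weak logarithmic repulsion on the line, where we obtain a smaller power.
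\end{abstract}

\maketitle

\section{Introduction}

Fix integers $N,d\ge1$. We study $N$ particles in $\R^d$ whose positions $q_i$ and momenta $p_i$ solve the \emph{relativistic Langevin system}
\begin{equation}\label{eq:rLE}
\begin{aligned}
\dd q_i&=\nabla k(p_i)\dd t,\qquad i=1,\dots,N,\\
\dd p_i&=-\nabla U(q_i)\dd t-\sum_{j\ne i}\nabla G(q_i-q_j)\dd t+(\dv D-D\nabla k)(p_i)\dd t+\sqrt{2D(p_i)}\dd W_i.
\end{aligned}
\end{equation}
The potential $U$ confines the particles, $G$ is repulsive and blows up at the origin, and the $W_i$ are independent standard Brownian motions. Mass, friction and temperature equal one. If $c$ is the speed of light, we put
\[
\eps=\frac1{c^2},\qquad \omega(p)=\sqrt{1+\eps|p|^2},\qquad k(p)=\frac{|p|^2}{1+\omega(p)}.
\]
Thus $k=c\sqrt{c^2+|p|^2}-c^2$ is the relativistic energy minus the rest energy. We treat the two standard diffusion matrices, due respectively to \cite{DMR} and \cite{DH}:
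\[
D=I\quad\text{(additive noise)},\qquad D=\omega^{-1}(I+\eps\,p\otimes p)\quad\text{(multiplicative noise)}.
\]
The equilibrium is $\pi^\eps\propto e^{-H}$, where $H$ is the total energy.

At $\eps=0$ both models are the classical Langevin equation, which mixes exponentially \cite{HM,LM}. For $\eps>0$ and additive noise, Duong and Nguyen \cite{DN} proved algebraic mixing of every order, provided $\eps$ is small. For $N\ge2$ they also need $G$ to be of Riesz type and at most as singular as $1/|q|$, which rules out the Lennard-Jones and logarithmic potentials. They left open whether mixing is uniform in $\eps$ or in $N$, and they justified the limit $\eps\to0$ on bounded time intervals. Our aim is to find the true speed of mixing without these restrictions, and to control the Newtonian limit for all large times.

\subsection{Summary of main results}

Let $P^\eps_t(x,\cdot)$ be the law at time $t$ of the solution started at $x$. Both theorems below hold for either noise, under the basic hypotheses on $U$ and $G$ of \cite{DN}.

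\begin{theorem}\label{thm:mix:meta}
For every $\eps_0>0$ there are $\kappa,A,C>0$ such that
\[
\|P_t^\eps(x,\cdot)-\pi^\eps\|_{\TV}\le C\exp\Big\{AH(x)-\frac{\kappa t}{1+\eps}\Big\}
\]
for all $x$, all $t\ge0$ and all $\eps\in[0,\eps_0]$. For additive noise, $\kappa$ and $A$ do not depend on $\eps_0$.
\end{theorem}

Theorem \ref{thm:mix} is the full statement, which includes decay in $L^2(\pi^\eps)$ and in a weighted norm. Proposition \ref{prop:sharp} shows that, for additive noise, neither the factor $1/(1+\eps)$ nor the exponential dependence on $H(x)$ can be avoided. It also shows that the $L^2$ decay is not uniform in $N$.

\begin{theorem}\label{thm:newton:meta}
Suppose that $d\ge2$, or that $G$ is more singular than a logarithm. For each $x$ there is $C$ such that, for all small $\eps>0$,
\[
C^{-1}\eps\le\sup_{t\ge1}\|P_t^\eps(x,\cdot)-P_t^0(x,\cdot)\|_{\TV}\le C\eps.
\]
\end{theorem}

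Theorem \ref{thm:newton} also treats the remaining case. In addition it gives pathwise convergence in all moments for every $N$, which \cite{DN,DNT} obtain for $N=1$.

\subsection{Related literature}

The closest works are \cite{DN} and its extension to multiplicative noise by Duong, Nguyen and Tao \cite{DNT}. The latter also gives algebraic rates for small $\eps$, with an extra condition on $G$ when $N\ge2$. A model with memory is studied in \cite{BDN}. For one particle without singularities, see \cite{AT} for exponential decay and \cite{AC} for the Newtonian limit on bounded time intervals. General kinetic energies with regular potentials are treated in \cite{ST,BS,BSWW}.

For the classical equation with singular potentials, exponential convergence is known in weighted total variation \cite{HM,LM} and in weighted Hilbert norms \cite{BGH,CHSG}. Chen, Grothaus and Pfohl \cite{CGP} recently proved $L^2$ decay for singular Hamiltonian diffusions. For singular position potentials $V$, their theorem assumes essential $m$-dissipativity of the generator. It also requires $|\nabla^2V|\le\delta|\nabla V|^2+C_\delta$ for all $\delta>0$, which fails for logarithmic repulsion. Finally, it requires a kinetic energy that is radial up to an affine map, which fails for \eqref{eq:rLE} when $N\ge2$ and $\eps>0$.

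\subsection{Methodology of the proofs}

The proofs in \cite{DN,DNT} start from a Lyapunov function. We start instead from a space-time Poincar\'e inequality, following \cite{AAMN,CLW,BS}, but we prove it only on small cylinders. Their size $\rho(\qb)$ is at most of the order of the inverse force. At this scale the force is a bounded perturbation, so no second derivative of the potential appears.

The local estimates are glued together by a Poincar\'e inequality with the degenerate weight $\rho^2$. The link between such inequalities and Whitney coverings is known from the divergence equation \cite{DMRT}. We prove the weighted inequality by a version of the Lyapunov criterion of \cite{BBCG}, using a vector field of Lu and Mattingly \cite{LM}. The kinetic local boundedness theorem \cite{PP,GIMV,GM} then turns $L^2$ decay into pointwise decay.

For the Newtonian limit we compare the two equations at equal \emph{velocities} rather than equal momenta. The difference of the generators then contains no position derivative, and the energy dissipation controls it.

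\subsection{Organization of the paper}

Section \ref{sec:results} states the hypotheses and results. Section \ref{sec:mix} proves exponential mixing and its sharpness, and Section \ref{sec:newton} treats the Newtonian limit. Appendix \ref{app:aux} contains auxiliary inequalities, and Appendix \ref{app:wp} proves well-posedness.

\section{Assumptions and main results}\label{sec:results}

Throughout, $n=Nd$ and $\la y\ra=(1+|y|^2)^{1/2}$. We fix $\eps_0>0$ and let $\eps\in[0,\eps_0]$. Constants $C$ may depend on $N,d,U,G,\eps_0$, but not on $\eps$. We often omit the superscript $\eps$.

\subsection{Main assumptions}

\subsection*{(U)} $U\in C^\infty(\R^d)$, and there are $\lambda,a_1,a_2,a_3>0$ with
\[
|\nabla U(q)|\le a_1(1+|q|^\lambda),\qquad q\cdot\nabla U(q)\ge a_2|q|^{\lambda+1}-a_3.
\]

\subsection*{(G)} $G\in C^\infty(\R^d\setminus\{0\})$ is even, and there are $\beta_1\ge1$, $\beta_2\in[0,\beta_1)$ and $a_4,a_5>0$ with
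\[
\Big|\nabla G(q)+a_4\frac{q}{|q|^{\beta_1+1}}\Big|\le a_5\big(1+|q|^{-\beta_2}\big).
\]

\begin{remark}
These conditions follow from (U) and (G1) of \cite{DN}, where $\lambda\ge1$. They allow Lennard-Jones, Coulomb, Riesz and logarithmic potentials. Condition (G2) of \cite{DN} is not assumed.
\end{remark}

For $N\ge2$, the letter $z$ runs over the differences $q_i-q_j$, $i<j$. For $N=1$ we keep $G$ as an external potential, as in \cite{DN}, and $z=q_1$. If $d\ge2$, let $\D\subset\R^n$ be the set where no $z$ vanishes. If $d=1$, let $\D$ be one connected component of that set. On $\X=\D\times\R^n$, with points $x=(\qb,\pb)$, define
\[
V=\sum_iU(q_i)+\sum_zG(z),\quad K=\sum_ik(p_i),\quad H=V+K,\quad \ell=\la\qb\ra^\lambda+\sum_z|z|^{-\beta_1}.
\]
Integrating (U) and (G) along rays gives $U\ge C^{-1}|q|^{\lambda+1}-C$, and $|G(z)|\le C|z|$ for $|z|\ge1$. For $|z|\le1$ it gives $G(z)\ge a\log(1/|z|)-C_a$, where $a=a_4$ if $\beta_1=1$, and $a>0$ is arbitrary if $\beta_1>1$. Hence
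\begin{equation}\label{eq:Vlow}
V\ge C^{-1}|\qb|^{\lambda+1}+a\sum_z\log_+\frac1{|z|}-C_a.
\end{equation}
We add a constant so that $V\ge0$. Let $\mu\propto e^{-V}\dd\qb$ and $\nu\propto e^{-K}\dd\pb$ be probability measures, and let $\pi=\mu\otimes\nu$.

Since $C^{-1}|\pb|-C\le K\le|\pb|^2/2$, the sublevel sets of $H$ are compact and the normalizing constants are bounded above and below. Moreover,
\begin{equation}\label{eq:basic}
|x|\le C(1+H),\qquad \ell+|\pb|\le Ce^{A_0H},\qquad \pi(e^{\theta H})\le C_\theta\quad(\theta<1),
\end{equation}
with $A_0$ independent of $\eps_0$.

Let $\Db$ be the block diagonal matrix with blocks $D(p_i)$, and write $\dv_KF=\dv_\pb F-\nabla K\cdot F$. The generator of \eqref{eq:rLE} is $\Lc=\Ac+\Sc$, where
\[
\Ac=\nabla K\cdot\nabla_\qb-\nabla V\cdot\nabla_\pb,\qquad \Sc=\dv_K(\Db\nabla_\pb).
\]
Its formal adjoint in $L^2(\pi)$ is $\Lc^*=-\Ac+\Sc$. Put $\Gamma(f,g)=\nabla_\pb f\cdot\Db\nabla_\pb g$ and $\Gamma(f)=\Gamma(f,f)$. As $\Db\nabla K$ equals $\nabla K$ or $\pb$,
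\begin{equation}\label{eq:SH}
\Ac H=0,\quad \Sc H=\dv(\Db\nabla K)-\Gamma(H),\quad 0\le\dv(\Db\nabla K)\le n,\quad\Gamma(H)\le2K.
\end{equation}
Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $R\ge1$ put $\chi_R=\chi(H/R)$. Then
\begin{equation}\label{eq:cutoff}
\Ac\chi_R=0,\qquad|\Sc\chi_R|+\Gamma(\chi_R)+|\nabla_\pb\chi_R|\le C(1+H)\one_{\{H\ge R\}}.
\end{equation}

\begin{proposition}\label{prop:wp}
Assume \textup{(U)} and \textup{(G)}. For each $x\in\X$, system \eqref{eq:rLE} has a unique global strong solution $X_t$ in $\X$, and $\pi$ is invariant. For $\theta\in(0,1]$,
\begin{equation}\label{eq:tail}
P_te^{\theta H}\le e^{nt}e^{\theta H},\qquad\P_x\Big(\sup_{t\le T}H(X_t)\ge R\Big)\le e^{H(x)+nT-R}.
\end{equation}
If $f\in C_c^\infty(\X)$, then $u(t)=P_tf$ is continuous for $t\ge0$, smooth for $t>0$, and solves $\partial_tu=\Lc u$. For $0\le s\le t$ and $m\ge0$,
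\begin{gather}
\Var_\pi u(s)-\Var_\pi u(t)=2\int_s^t\!\int\Gamma(u)\dd\pi\dd t',\label{eq:energy}\\
\int_s^{s+1}\!\int(1+H)^m\Gamma(u)\dd\pi\dd t'\le C_m\|f\|_\infty^2.\label{eq:wenergy}
\end{gather}
\end{proposition}

\subsection{Exponential mixing}

We write $\|P_t-\pi\|_r$ for the norm of $f\mapsto P_tf-\pi(f)$ on $L^r(\pi)$. We normalize total variation so that probability measures are at distance at most one.

\begin{theorem}\label{thm:mix}
Assume \textup{(U)} and \textup{(G)}. There are $\kappa,A,C>0$ such that the following hold for both noises, all $\eps\in[0,\eps_0]$, $t\ge0$ and $x\in\X$.

\textup{1.} We have $\|P_t-\pi\|_2\le2e^{-\kappa t/(1+\eps)}$.

\textup{2.} The measure $\pi$ is the only invariant probability measure, and
\begin{equation}\label{eq:TV}
\|P_t(x,\cdot)-\pi\|_{\TV}\le C\exp\Big\{AH(x)-\frac{\kappa t}{1+\eps}\Big\}.
\end{equation}

\textup{3.} For each $\theta\in(0,1)$ there are $\kappa_\theta,C_\theta>0$, independent of $\eps$, and a function $\Psi=\Psi_{\theta,\eps}$ with $e^{\theta H}\le\Psi\le C_\theta e^{AH}$ and $\pi(\Psi)\le C_\theta$, such that
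\[
\sup_{|f|\le\Psi}|P_tf(x)-\pi(f)|\le C_\theta e^{-\kappa_\theta t}\Psi(x).
\]
For additive noise, $\kappa$ and $A$ do not depend on $\eps_0$.
\end{theorem}

\begin{proposition}\label{prop:sharp}
\textup{1.} For additive noise and $\eps>0$, we have $\|P_t-\pi\|_2\ge e^{-Nt/(4\eps)}$.

\textup{2.} For additive noise, $\eps>0$ and $H(x)>0$,
\[
\|P_t(x,\cdot)-\pi\|_{\TV}\ge1-\frac{8+2\pi(H)}{H(x)}\qquad\text{if }t\le\frac{\eps H(x)}{4N}.
\]

\textup{3.} Let $d=3$, $U=|q|^2/2$, $G=1/|q|$ and $N\ge2$. For both noises and all $\eps\ge0$, we have $\|P_t-\pi\|_2\ge1-3t(N-1)^{-1/3}$.
\end{proposition}

\begin{remark}
1. Combining \eqref{eq:TV} with the trivial bound $1$ gives the bound $C_r(1+H(x))^r(1+t)^{-r}$ for every $r$. This recovers the algebraic mixing of \cite[Theorem 2.4]{DN}, uniformly in $\eps$. Likewise, $e^{AH}$ may be replaced by $e^{\delta H}$ for any $\delta>0$, at the price of a smaller rate.

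2. For additive noise and fixed $\eps>0$, the mixing time from $x$ has exact order $H(x)$ as $H(x)\to\infty$. So a bound $\Psi(x)e^{-\kappa t}$ forces $\Psi$ to grow exponentially in $H$. No function comparable to a power of $H$, such as those of \cite{DN}, can give an exponential rate.
\end{remark}

\subsection{Newtonian limit}

Let $X^\eps_t$ and $X^0_t$ have the same initial point $x$ and the same Brownian motions. We call the case
\begin{equation}\label{eq:exc}
d=1,\qquad\beta_1=1,\qquad a_4\le1
\end{equation}
\emph{exceptional}. By \eqref{eq:Vlow}, we always have $\ell\in L^1(\mu)$, and $\ell\in L^2(\mu)$ outside the exceptional case.

\begin{theorem}\label{thm:newton}
Assume \textup{(U)} and \textup{(G)}. The following hold for both noises and all $N,d\ge1$.

\textup{1.} For all $T>0$ and $m\ge1$, $\E\sup_{t\le T}|X^\eps_t-X^0_t|^m\to0$ as $\eps\to0$.

\textup{2.} There is $\alpha\in(0,1]$, equal to $1$ unless \eqref{eq:exc} holds, with the following property. For each compact $\X_0\subset\X$ there is $C$ such that, for $x\in\X_0$ and all small $\eps>0$,
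\begin{equation}\label{eq:newton}
C^{-1}\eps\le\sup_{t\ge1}\|P^\eps_t(x,\cdot)-P^0_t(x,\cdot)\|_{\TV}\le C\eps^\alpha.
\end{equation}
\end{theorem}

We do not know whether $\alpha=1$ is possible in the exceptional case.

\section{Exponential mixing of \eqref{eq:rLE}}\label{sec:mix}

\subsection{Poincar\'e inequalities in the position variable}

By (U), (G) and $\beta_1\ge1$, we have $|\nabla V|\le C\ell$ and $|\nabla\ell|\le C\ell^2$. Hence $\rho=1/\ell$, extended by zero outside $\D$, is Lipschitz on $\R^n$ with some constant $L\ge1$. Let $\delta_0=1/(10L)$, and let $B(\qb)$ be the ball with center $\qb$ and radius $\delta_0\rho(\qb)$. Its closure lies in $\D$, and
\begin{equation}\label{eq:ball}
|\rho-\rho(\qb)|\le\rho(\qb)/10,\qquad|V-V(\qb)|\le C\qquad\text{on }B(\qb).
\end{equation}
The constants in this subsection depend only on $N,d,U,G$.

\begin{lemma}\label{lem:hardy}
Every bounded smooth $g$ on $\D$ satisfies $\Var_\mu g\le C\int\rho^2|\nabla g|^2\dd\mu$.
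\end{lemma}

\begin{proof}
Let $\mathbf s=\nabla\sum_z|z|$. This field is bounded, and $\dv\mathbf s\ge0$ by convexity. Lemma \ref{lem:spread} gives $\mathbf s\cdot\nabla|z|\ge1$ for every $z$. For a constant $M$ to be chosen, put
\[
\mathbf e=M\frac{\qb}{\la\qb\ra}-\mathbf s,\qquad\Theta=\sum_z|z|^{-\beta_1}.
\]
By (U) and (G),
\begin{gather*}
\mathbf e\cdot\nabla\sum_iU(q_i)\ge(M/C-C)\la\qb\ra^\lambda-CM,\\
-\mathbf s\cdot\nabla\sum_zG(z)\ge a_4\Theta-C\sum_z(1+|z|^{-\beta_2}),\qquad
\Big|\frac{\qb}{\la\qb\ra}\cdot\nabla\sum_zG(z)\Big|\le C\sum_z(1+|z|^{1-\beta_1}).
\end{gather*}
Fix $M$ large. Since $\beta_2$ and $\beta_1-1$ lie in $[0,\beta_1)$, Young's inequality gives $\mathbf e\cdot\nabla V\ge\ell/C-C$. Also $\dv\mathbf e\le Mn$.

Next, $\qb\cdot\nabla\Theta=-\beta_1\Theta$ and $-\mathbf s\cdot\nabla\Theta\ge0$. Together with $|\nabla\la\qb\ra^\lambda|\le C\ell$, this gives $\mathbf e\cdot\nabla\ell\ge-C\ell$. Therefore $b=\mathbf e/\ell$ satisfies
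\[
b\cdot\nabla V-\dv b=\frac{\mathbf e\cdot\nabla V-\dv\mathbf e}{\ell}+\frac{\mathbf e\cdot\nabla\ell}{\ell^2}\ge\frac1C-\frac C\ell.
\]
The sublevel sets of $\ell$ are compact and $\D$ is connected. So the right side is at least $1/(2C)$ outside some connected finite union of balls $\Omega'\Subset\D$. We have $|b|\le C\rho$ and $|b\cdot\nabla V|\le C$, and $\rho$ is bounded below on $\Omega'$. Lemma \ref{lem:vector} now gives the claim.
\end{proof}

We next replace the gradient by local oscillations. Write $g_B$ for the Lebesgue average of $g$ over $B$.

\begin{lemma}\label{lem:cover}
There is a countable family of balls $B_j=B(\qb^{(j)})$, with bounded overlap, such that every bounded measurable $g$ satisfies
\[
\Var_\mu g\le C\sum_j\int_{B_j}|g-g_{B_j}|^2\dd\mu.
\]
\end{lemma}

\begin{proof}
Take a maximal family for which the concentric balls $\frac15B_j$ are disjoint. For each $\qb$, the ball $\frac15B(\qb)$ meets some $\frac15B_j$. The Lipschitz bound then gives $\rho(\qb)\le\frac{51}{49}\rho(\qb^{(j)})$, so $\qb\in\frac12B_j$.

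By \eqref{eq:ball}, intersecting balls $B_j$ have comparable radii. Thus the family is locally finite and has bounded overlap. There is consequently a smooth partition of unity $\varphi_j$, supported in $B_j$, with $\rho|\nabla\varphi_j|\le C$.

Set $\tilde g=\sum_jg_{B_j}\varphi_j$. Since $\sum_j\varphi_j=1$ and $\sum_j\nabla\varphi_j=0$,
\[
|g-\tilde g|+\rho|\nabla\tilde g|\le C\sum_j\one_{B_j}|g-g_{B_j}|.
\]
Apply Lemma \ref{lem:hardy} to $\tilde g$, and use $\Var_\mu g\le2\Var_\mu\tilde g+2\|g-\tilde g\|^2_{L^2(\mu)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mix}, part 1}

By density, it suffices to consider $u(t)=P_tf$ with $f\in C_c^\infty(\X)$.

\emph{Step 1: rescaling.} Put $\sigma=\sqrt{1+\eps}$, $\pb=\sigma\pb'$ and $t=\sigma t'$. In this proof only, we drop the primes and write $k,D$ for $k(\sigma\,\cdot),D(\sigma\,\cdot)$. The objects $K,\nu,\pi,\Ac,\Sc,\Gamma$ are redefined accordingly. The equation becomes
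\begin{equation}\label{eq:rescaled}
\partial_tu=\Ac u+\sigma^{-1}\Sc u.
\end{equation}
Now $k$ is radial and increasing, $k(0)=0$, and $|\nabla k(p)|^{-2}=\sigma^{-4}|p|^{-2}+\eps\sigma^{-2}$. Since $\frac34\le\sigma^{-4}+\eps\sigma^{-2}\le1$,
\begin{equation}\label{eq:kbounds}
\min\{1,|p|\}\le|\nabla k(p)|\le2\max\{1,|p|\}.
\end{equation}
So on each bounded set the density of $\nu$ is bounded above and below, uniformly in $\eps\ge0$. For both noises,
\begin{equation}\label{eq:Dbounds}
(\xi\cdot p)^2\le|p|^2\,\xi\cdot D(p)\xi\quad\text{for all }p,\xi,\qquad C^{-1}I\le D(p)\le CI\quad\text{for }|p|\le4d.
\end{equation}
The constants below depend on $\eps_0$ only through \eqref{eq:Dbounds}. For additive noise they do not depend on it at all.

\emph{Step 2: the momentum variable.} For $b=p/\la p\ra$ on $\R^d$, \eqref{eq:kbounds} gives
\[
b\cdot\nabla k-\dv b\ge\frac{|p|\min\{1,|p|\}-d}{\la p\ra}\ge\frac12-(d+1)\one_{\{|p|<4d\}}.
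\]
By Lemma \ref{lem:vector} and \eqref{eq:Dbounds}, the one-particle measure satisfies a Poincar\'e inequality with the form $\nabla g\cdot D\nabla g$. Define
\[
\bar u(t,\qb)=\int u\dd\nu,\qquad\Ec(t,\qb)=\int\Gamma(u)\dd\nu.
\]
Tensorizing over the particles gives
\begin{equation}\label{eq:micro}
\int(u-\bar u)^2\dd\nu\le C\Ec.
\end{equation}

\emph{Step 3: the derivatives of $\bar u$.} Write $(y_0,\dots,y_n)=(t,\qb)$ and $(\tau_0,\dots,\tau_n)=(1,-\nabla K)$. Let $\pb^1,\dots,\pb^n$ be the scalar coordinates of $\pb$. Fix a nonzero smooth radial function $\zeta(\pb)\ge0$ supported in the unit ball, and set
\[
\psi_0=\frac{\zeta}{\int\zeta\dd\nu},\qquad\psi_i=-\frac{\zeta\,\pb^i}{\int\zeta\,\pb^i\partial_iK\dd\nu}\quad(1\le i\le n).
\]
By \eqref{eq:kbounds}, $\pb^i\partial_iK\ge(\pb^i)^2$ on the unit ball. Hence $\|\psi_i\|_{C^1}\le C$ for $0\le i\le n$. Since $K$ is even in each scalar coordinate, $\int\psi_i\tau_l\dd\nu=\delta_{il}$.

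Equation \eqref{eq:rescaled} reads $\sum_l\tau_l\partial_{y_l}u=-\nabla V\cdot\nabla_\pb u+\sigma^{-1}\Sc u$. Integrating against $\psi_i\dd\nu$ gives, in the sense of distributions,
\begin{equation}\label{eq:moment}
\partial_{y_i}\bar u=\sum_{l=0}^n\partial_{y_l}F_{il}+F_i,\qquad 0\le i\le n,
\end{equation}
where
\[
F_{il}=-\int\psi_i\tau_l(u-\bar u)\dd\nu,\qquad F_i=-\int\big(\psi_i\nabla V+\sigma^{-1}\Db\nabla\psi_i\big)\cdot\nabla_\pb u\dd\nu.
\]
By \eqref{eq:kbounds}--\eqref{eq:micro}, we have $|F_{il}|\le C\Ec^{1/2}$ and $|F_i|\le C\ell\,\Ec^{1/2}$.

\emph{Step 4: the local estimate.} The Lions--Ne\v{c}as inequality \cite[Chapter IV]{BF} states that
\[
\|g-g_Q\|_{L^2(Q)}\le C_Q\|\nabla g\|_{H^{-1}(Q)},\qquad g\in L^2(Q),
\]
on a bounded connected Lipschitz domain $Q$. Let $r_j\le1$ be the radius of $B_j$, and split $(0,1)$ into intervals $J$ of length between $r_j/2$ and $r_j$. Rescale $J\times B_j$ to a unit cylinder and use \eqref{eq:moment}. Since $r_j\ell\le C$ on $B_j$,
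\[
\int_{J\times B_j}|\bar u-\bar u_{J\times B_j}|^2\le C\int_{J\times B_j}\Big(\sum_{i,l}|F_{il}|^2+r_j^2\sum_i|F_i|^2\Big)\le C\int_{J\times B_j}\Ec.
\]
The left side does not increase if, for each $t$, we replace $\bar u_{J\times B_j}$ by $\bar u(t)_{B_j}$. Sum over $J$. By \eqref{eq:ball}, the density of $\mu$ is comparable to a constant on $B_j$, so
\[
\int_0^1\!\int_{B_j}|\bar u(t)-\bar u(t)_{B_j}|^2\dd\mu\dd t\le C\int_0^1\!\int_{B_j}\Ec\dd\mu\dd t.
\]

\emph{Step 5: conclusion.} Sum over $j$, and apply Lemma \ref{lem:cover} and \eqref{eq:micro}. For some $C_*\ge1$ we obtain
\[
\int_0^1\Var_\pi u(t)\dd t\le C_*\int_0^1\!\int\Gamma(u)\dd\pi\dd t=\frac{C_*\sigma}2\big(\Var_\pi u(0)-\Var_\pi u(1)\big).
\]
The equality is \eqref{eq:energy} in the rescaled variables. The left side is at least $\Var_\pi u(1)$. Hence
\[
\Var_\pi u(1)\le\Big(1+\frac2{C_*\sigma}\Big)^{-1}\Var_\pi u(0)\le e^{-1/(C_*\sigma)}\Var_\pi u(0).
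\]
In the original variables, this says that $\|P_\sigma-\pi\|_2\le e^{-\kappa/\sigma}$ with $\kappa=1/(2C_*)\le1/2$. Iterating $\lfloor t/\sigma\rfloor$ times gives $\|P_t-\pi\|_2\le2e^{-\kappa t/\sigma^2}$. \qed

\subsection{Proof of Theorem \ref{thm:mix}, parts 2 and 3}

For $x=(\qb,\pb)$, put $\Lambda=\ell(\qb)+|\pb|$ and $O_x=B(\qb)\times\{\pb':|\pb'-\pb|<1/\Lambda\}$. The next lemma is proved at the end of this subsection.

\begin{lemma}\label{lem:point}
There are $A\ge1$, independent of $\eps_0$, and $C$ with the following property. If $w$ is smooth on $(0,\infty)\times\X$ and $(\partial_t-\Lc)w=F$, then for $t\ge1/2$,
\[
|w(t,x)|\le Ce^{AH(x)}\sup_{t-1/4\le s\le t}\big(\|w(s)\|_{L^1(\pi)}+\|F(s)\|_{L^\infty(O_x)}\big).
\]
\end{lemma}

Taking $w=P_tf$ with $0\le f\in C_c^\infty(\X)$ gives the inequality of measures
\begin{equation}\label{eq:density}
P_t(x,\cdot)\le Ce^{AH(x)}\pi,\qquad t\ge1/2.
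\end{equation}
Therefore, for $f\in L^1(\pi)$ and $t\ge1$,
\begin{equation}\label{eq:transfer}
|P_tf(x)-\pi(f)|\le Ce^{AH(x)}\|P_{t-1/2}f-\pi(f)\|_{L^1(\pi)}.
\end{equation}

\begin{proof}[Proof of part 2]
For $t\ge1$, apply \eqref{eq:transfer} and part 1 to indicator functions. For $t\le1$, enlarge $C$. Uniqueness follows by integrating the convergence against any invariant probability measure.
\end{proof}

\begin{proof}[Proof of part 3]
We use a hitting time construction in the style of \cite[Chapter 15]{MT}. Constants may now depend on $\theta$. Put $\Phi=e^{\theta H}$ and choose $r\in(1,2]$ with $r\theta<1$. Then $\|\Phi\|_{L^r(\pi)}\le C$. Interpolating part 1 with $\|P_t-\pi\|_1\le2$ gives $\|P_t-\pi\|_r\le Ce^{-\kappa't}$ for some $\kappa'>0$.

Choose $T\ge1$ and $R$, independent of $\eps$, so that $\|P_T-\pi\|_r\le1/8$ and $\pi(H>R)^{1/r}\le1/8$. Let
\[
\tau=\inf\{t\ge0:H(X_t)\le R\},\qquad\widetilde P_tf(x)=\E_x[f(X_t);\tau>t].
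\]
Since $|\widetilde P_Tf|\le\one_{\{H>R\}}P_T|f|$, the norm of $\widetilde P_T$ on $L^r(\pi)$ is at most $1/4$. Thus
\[
\Psi=\Phi+\sum_{j\ge1}2^j\widetilde P_{jT}\Phi
\]
satisfies $\|\Psi\|_{L^r(\pi)}\le C$ and $\Psi=\Phi+2\widetilde P_T\Psi$. By \eqref{eq:tail} and \eqref{eq:density},
\[
P_s\Psi\le e^{ns}\Phi+2P_{s+T}\Psi\le Ce^{AH},\qquad0\le s\le1.
\]
In particular $\Psi\le Ce^{AH}$. We also have $\widetilde P_T\Psi\le\Psi/2$, and $\widetilde P_s\Psi\le e^{ns}\Psi$ by \eqref{eq:tail}. Hence $\widetilde P_t\Psi\le C2^{-t/T}\Psi$ for all $t\ge0$.

Let $|f|\le\Psi$ and $f_0=f-\pi(f)$, so that $|f_0|\le C\Psi$. The last display and \eqref{eq:transfer} give $|P_sf_0|\le Ce^{-\kappa's}$ on $\{H\le R\}$ for all $s\ge0$. By the strong Markov property,
\begin{align*}
|P_tf_0(x)|&\le C\widetilde P_t\Psi(x)+C\,\E_x[e^{-\kappa'(t-\tau)};\tau\le t]\\
&\le C\widetilde P_t\Psi(x)+Ce^{-\kappa't/2}+C\,\P_x(\tau>t/2).
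\end{align*}
Since $\Psi\ge1$, we have $\P_x(\tau>t/2)\le\widetilde P_{t/2}\Psi(x)$. All three terms therefore satisfy the required bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:point}]
Let $\Es=\nabla^2K$. Its blocks have radial eigenvalue $\omega^{-3}$ and tangential eigenvalue $\omega^{-1}$. The map $\pb'\mapsto\vb'=\nabla K(\pb')$ is a diffeomorphism onto its image. In the variables $(t,\qb',\vb')$ the equation is
\[
\partial_tw=\vb'\cdot\nabla_{\qb'}w+\dv_{\vb'}(\mathsf A\nabla_{\vb'}w)+\mathsf B\cdot\nabla_{\vb'}w+F,\qquad\mathsf A=\Es\Db\Es.
\]
The entries of $\Es^{\pm1}$, $\Db^{\pm1}$, their derivatives, and $\mathsf B+\Es\nabla V$ are polynomials in $\eps$, $\pb'$ and the $\omega(p_i')^{\pm1}$. So there is $M=C\Lambda^m$, with $m$ depending only on $n$, such that $M\ge\max\{\Lambda,2/\delta_0\}$ and
\[
|\mathsf A|+|\mathsf A^{-1}|+|\nabla_{\vb'}\mathsf A|+|\mathsf B|+|\Es^{-1}|\le M\qquad\text{on }O_x.
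\]
The image of the momentum ball in $O_x$ contains the ball of radius $M^{-2}$ about $\vb=\nabla K(\pb)$.

Set $r=M^{-4}$ and $\mathsf T=\mathsf A(\vb)^{1/2}$. On the unit cylinder $Q_1$ of Appendix \ref{app:aux}, define
\[
\tilde w(s,y,\eta)=w\big(t+r^2s,\ \qb-r^2s\vb-r^3\mathsf Ty,\ \vb+r\mathsf T\eta\big).
\]
The arguments correspond to points of $[t-1/4,t]\times O_x$, and
\[
(\partial_s+\eta\cdot\nabla_y)\tilde w=\dv_\eta(\mathsf T^{-1}\mathsf A\mathsf T^{-1}\nabla_\eta\tilde w)+r\mathsf T^{-1}\mathsf B\cdot\nabla_\eta\tilde w+r^2F.
\]
Here $|\mathsf T^{-1}\mathsf A\mathsf T^{-1}-I|\le rM^{5/2}\le1/2$ and $|r\mathsf T^{-1}\mathsf B|\le1$. So Lemma \ref{lem:kinetic}(i) applies.

Changing variables back costs a fixed power of $M$. On $O_x$ we have $H\le H(x)+C$, so Lebesgue measure there is at most $Ce^{H(x)}\pi$. Finally, $M\le Ce^{mA_0H(x)}$ by \eqref{eq:basic}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sharp}}

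For additive noise, It\^o's formula gives
\[
H(X_t)=H(x)+\int_0^t(\Delta K-|\nabla K|^2)\dd s+M_t,\qquad\la M\ra_t=2\int_0^t|\nabla K|^2\dd s,
\]
where $M$ is a martingale, $\Delta K\ge0$ and $|\nabla K|^2\le N/\eps$.

1. Let $0<\theta<1/2$ and $f=e^{\theta H}$. The process $\exp(\theta M_t-\theta^2\la M\ra_t/2)$ is a martingale, because $\la M\ra_t$ is bounded. Hence
\[
P_tf\ge e^{-\theta(1-\theta)Nt/\eps}f\ge e^{-Nt/(4\eps)}f.
\]
It follows that $\|P_t-\pi\|_2\ge e^{-Nt/(4\eps)}-\pi(f)/\|f\|_{L^2(\pi)}$. As $\theta\uparrow1/2$, $\pi(f)$ stays bounded. Meanwhile $\|f\|_{L^2(\pi)}\to\infty$, since $\X$ has infinite volume.

2. For $t\le\eps H(x)/(4N)$, Chebyshev's inequality gives
\[
\P_x\big(H(X_t)\le H(x)/2\big)\le\P_x\big(M_t\le-H(x)/4\big)\le8/H(x).
\]
On the other hand, $\pi(H>H(x)/2)\le2\pi(H)/H(x)$.

3. Differentiating $\int e^{-V(s\qb)}\dd\qb=s^{-3N}\int e^{-V}\dd\qb$ at $s=1$ gives $\mu(\qb\cdot\nabla V)=3N$. With $R^2=\mu(|q_1|^2)$, symmetry and Jensen's inequality yield
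\[
NR^2=3N+\binom N2\mu(|q_1-q_2|^{-1})\ge\binom N2\frac1{2R}.
\]
Thus $R^3\ge(N-1)/4$. The vector-valued function $f=q_1$ has mean zero and $L^2(\pi)$ norm $R$. By stationarity and integration by parts,
\[
\|P_tf-f\|_{L^2(\pi)}\le t\,\pi(|\nabla k(p_1)|^2)^{1/2}=t\,\pi(\Delta k(p_1))^{1/2}\le\sqrt3\,t.
\]
So $\|P_t-\pi\|_2\ge1-\sqrt3\,t/R$, and it remains to note that $\sqrt3\cdot4^{1/3}<3$. \qed

\section{Newtonian limit of \eqref{eq:rLE}}\label{sec:newton}

In this section $\eps_0=1$ and $0<\eps\le1$.

\subsection{Proof of Theorem \ref{thm:newton}, part 1}

We localize as in \cite{DN}. Let $\tau_R$ be the first time that either process leaves the compact set $\{V+|\pb|\le R\}$. On this set the coefficients are uniformly Lipschitz and differ by at most $C_R\eps$. The Burkholder and Gronwall inequalities give
\[
\E\sup_{t\le T\wedge\tau_R}|X^\eps_t-X^0_t|^2\le C_{R,T}\,\eps^2.
\]
By \eqref{eq:basic} and \eqref{eq:tail}, $\P(\tau_R\le T)\to0$ as $R\to\infty$, uniformly in $\eps$. This proves convergence in probability. The same two estimates bound every moment of $\sup_{t\le T}|X^\eps_t|$ uniformly in $\eps\in[0,1]$. Uniform integrability completes the proof. \qed

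\subsection{Comparison at equal velocities}

For a function $g$ on $\X$, write $\hat g(\qb,\pb)=g(\qb,\nabla K(\pb))$. We first show that
\begin{equation}\label{eq:dom}
\pi^\eps(\hat g)\le C\pi^0(g),\qquad g\ge0.
\end{equation}
For one particle, the map $p\mapsto v=p/\omega$ has Jacobian $\omega^{-d-2}$, and
\[
k(p)-\frac{|v|^2}2=\frac{(\omega-1)^2(2\omega+1)}{2\eps\omega^2}\ge\omega-2.
\]
So the density of $v$ is at most $C\omega^{d+2}e^{-\omega}e^{-|v|^2/2}\le Ce^{-|v|^2/2}$, which proves \eqref{eq:dom}.

Fix $f\in C_c^\infty(\X)$ with $|f|\le1$. Define $\phi\in C_c^\infty(\X)$ by $\hat\phi=f$, with $\phi=0$ outside $\D\times\nabla K(\R^n)$. Set
\[
u(t)=P^0_t\phi,\qquad w(t)=P^\eps_tf-\hat u(t).
\]
Then $w(0)=0$ and $|w|\le2$. Denote the second argument of $u$ by $\vb$, and let $\xi=\widehat{\nabla_\vb u}$. With $\Es=\nabla^2K$, the chain rule gives $\nabla_\pb\hat u=\Es\xi$ and
\[
\widehat{\Delta_\vb u}=\dv_K(\Es^{-1}\xi)+(\Es^{-1}\nabla K-\dv\Es^{-1})\cdot\xi.
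\]
The position derivatives in $\Lc^\eps\hat u$ and $\partial_t\hat u$ coincide. Therefore
\begin{equation}\label{eq:error}
(\partial_t-\Lc^\eps)w=\dv_K(\mathsf M\xi)+\mathsf b\cdot\xi,
\end{equation}
where
\[
\mathsf M=\Db\Es-\Es^{-1},\qquad\mathsf b=(I-\Es)\nabla V+(I-\Es^{-1})\nabla K+\dv\Es^{-1}.
\]
The blocks of $\Es^{-1}$ are $\omega(I+\eps\,p\otimes p)$. Hence
\begin{equation}\label{eq:errorsize}
|\mathsf M|+|\nabla_\pb\mathsf M|\le C\eps\la\pb\ra^3,\qquad|\mathsf b|\le C\eps\,\ell\la\pb\ra^4.
\end{equation}

\begin{lemma}\label{lem:L1}
For all $t\ge0$ and $R\ge1$,
\[
\|w(t)\|_{L^1(\pi^\eps)}\le C\eps\big(1+\|\ell\one_{\{V\le2R\}}\|_{L^2(\mu)}\big)+C(1+t)e^{-R/4}.
\]
\end{lemma}

\begin{proof}
Let $h_0\in C_c^\infty(\X)$ with $|h_0|\le1$. The reflection $\pb\mapsto-\pb$ exchanges $\Lc$ and $\Lc^*$ and preserves $H$ and $\Gamma$. So Proposition \ref{prop:wp} provides a solution of $\partial_th=\Lc^*h$ with $h(0)=h_0$ and $|h|\le1$, which satisfies \eqref{eq:wenergy}.

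Test \eqref{eq:error} at time $s$ against $h(t-s)\chi_R$. Since $\Lc^*(h\chi_R)=\chi_R\Lc^*h+2\Gamma(h,\chi_R)+h\Sc\chi_R$, we get $\int w(t)h_0\chi_R\dd\pi^\eps=I_1+I_2$, where
\begin{align*}
I_1&=\int_0^t\!\int\chi_R\big(h\,\mathsf b\cdot\xi-\nabla_\pb h\cdot\mathsf M\xi\big)\dd\pi^\eps\dd s,\\
I_2&=\int_0^t\!\int\big(2w\,\Gamma(h,\chi_R)+wh\,\Sc\chi_R-h\,\nabla_\pb\chi_R\cdot\mathsf M\xi\big)\dd\pi^\eps\dd s.
\end{align*}
Let $J_j=[j,j+1]\cap[0,t]$. By \eqref{eq:dom}, \eqref{eq:energy} and Theorem \ref{thm:mix} at $\eps=0$,
\[
\int_{J_j}\!\int|\xi|^2\dd\pi^\eps\dd s\le C\Var_{\pi^0}u(j)\le Ce^{-2\kappa j}.
\]
Since $|\nabla_\pb h|^2\le\la\pb\ra\Gamma(h)$, estimate \eqref{eq:wenergy} gives $\int_{J_j}\int\la\pb\ra^6|\nabla_\pb h|^2\dd\pi^\eps\dd s\le C$. Apply the Cauchy--Schwarz inequality on each $J_j$, use \eqref{eq:errorsize}, and sum the geometric series. This yields
\[
|I_1|\le C\eps\big(1+\|\ell\one_{\{V\le2R\}}\|_{L^2(\mu)}\big).
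\]
By \eqref{eq:cutoff}, the integrand of $I_2$ is at most $C(1+H)^4\one_{\{H\ge R\}}(1+|\xi|+\Gamma(h)^{1/2})$. By \eqref{eq:basic}, $\pi^\eps((1+H)^8\one_{\{H\ge R\}})\le Ce^{-R/2}$. So each $J_j$ contributes at most $Ce^{-R/4}$ to $|I_2|$. Also $\int|w(t)|(1-\chi_R)\dd\pi^\eps\le Ce^{-R/4}$. Taking the supremum over $h_0$ proves the lemma.
\end{proof}

Outside the exceptional case, let $R\to\infty$. In the exceptional case take $R=1+(4A_0)^{-1}\log(1/\eps)$, so that $\ell\le C\eps^{-1/2}$ on $\{V\le2R\}$. We obtain
\begin{equation}\label{eq:L1}
\|w(t)\|_{L^1(\pi^\eps)}\le Ce_\eps(t),\qquad
e_\eps(t)=\begin{cases}(1+t)\eps^{\alpha'}&\text{if \eqref{eq:exc} holds},\\ \eps&\text{otherwise},\end{cases}
\end{equation}
where $\alpha'=\min\{1/2,1/(16A_0)\}$.

\subsection{Proof of Theorem \ref{thm:newton}, part 2}

Let $x\in\X_0$ and $t\ge1$. Constants may now depend on $\X_0$.

\emph{Step 1: a pointwise estimate.} The function $u$ is bounded by one and solves the fixed hypoelliptic equation $\partial_tu=\Lc^0u$. By the closed graph theorem and invariance under time translations, its derivatives of order at most two are bounded on compact subsets of $\X$, uniformly in $f$, $\eps$ and times $s\ge3/4$.

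By \eqref{eq:errorsize}, the right side of \eqref{eq:error} is thus at most $C\eps$ in absolute value on $[t-1/4,t]\times O_x$. Lemma \ref{lem:point} and \eqref{eq:L1} give $|w(t,x)|\le Ce_\eps(t)$. Since $|\nabla K(\pb)-\pb|\le\eps|\pb|^3$, we also have $|\hat u(t,x)-u(t,x)|\le C\eps$. Therefore
\begin{equation}\label{eq:step1}
|P^\eps_tf(x)-P^0_t\phi(x)|\le Ce_\eps(t).
\end{equation}

\emph{Step 2: returning to momenta.} By \eqref{eq:density}, $P^0_s(x,\cdot)=g_s\pi^0$ with $0\le g_s\le C$ for $s\ge1/2$. By It\^o's formula, $g$ is a distributional solution of
\[
\partial_sg+\vb\cdot\nabla_\qb g=\Delta_\vb g+(\nabla V-\vb)\cdot\nabla_\vb g,
\]
so it is smooth for $s>1/2$.

Consider the kinetic cylinder of radius $r=\delta/(\ell(\qb)+|\vb|)$ at $(t,\qb,\vb)$, with $\delta$ a small constant. Its times lie in $[t-1/4,t]$, its positions lie in $B(\qb)$, and $r$ times the drift is at most one in norm there. After translation and scaling, Lemma \ref{lem:kinetic}(ii) gives $|\nabla_\vb g_t|\le C(\ell+|\vb|)$. Thus the Lebesgue density $\varrho$ of $P^0_t(x,\cdot)$ satisfies
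\[
\varrho\le Ce^{-V-|\vb|^2/2},\qquad|\nabla_\vb\varrho|\le C(\ell+|\vb|)e^{-V-|\vb|^2/2}.
\]
A change of variables gives
\[
|P^0_t\phi(x)-P^0_tf(x)|\le\int\big|\varrho(\qb,\nabla K(\pb))\det\Es-\varrho(\qb,\pb)\big|\dd\qb\dd\pb.
\]
Suppose first that $|\pb|\le\eps^{-1/4}$. On the segment from $\pb$ to $\nabla K(\pb)$ we have $|\pb|^2\ge|\vb|^2\ge|\pb|^2-\eps|\pb|^4\ge|\pb|^2-1$. Also $|1-\det\Es|\le C\eps|\pb|^2$. So the integrand is at most $C\eps\,\ell\la\pb\ra^4e^{-V-|\pb|^2/2}$, whose integral is at most $C\eps$ because $\ell\in L^1(\mu)$.

If $|\pb|>\eps^{-1/4}$, then $|\nabla K(\pb)|\ge\eps^{-1/4}/\sqrt2$. Over this region each of the two terms integrates to at most $C\pi^0(|\vb|\ge\eps^{-1/4}/\sqrt2)\le C\eps$. Combining these bounds with \eqref{eq:step1} and taking the supremum over $f$,
\[
\|P^\eps_t(x,\cdot)-P^0_t(x,\cdot)\|_{\TV}\le Ce_\eps(t),\qquad t\ge1.
\]
This is the upper bound in \eqref{eq:newton} outside the exceptional case. In that case we use it up to time $T=1+2\kappa^{-1}\log(1/\eps)$. For $t\ge T$, \eqref{eq:TV} shows that each law is within $C\eps$ of its value at time $T$. So the upper bound holds with $\alpha=\alpha'/2$.

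\emph{Step 3: the lower bound.} Letting $t\to\infty$ shows that the supremum in \eqref{eq:newton} is at least $\|\nu^\eps-\nu^0\|_{\TV}$. On the unit ball,
\[
\frac{\mathrm d\nu^\eps}{\mathrm d\nu^0}=\gamma_\eps\Big(1+\frac\eps8\sum_i|p_i|^4+O(\eps^2)\Big),
\]
where the constants $\gamma_\eps$ tend to $1$. Since $\sum_i|p_i|^4$ is not constant, this function is at $L^1(\nu^0)$ distance at least $\eps/C$ from every constant on that ball, for small $\eps$. This proves the lower bound. \qed

\appendix

\section{Auxiliary results}\label{app:aux}

\begin{lemma}\label{lem:vector}
Let $\Phi\ge0$ be smooth on a Euclidean open set $\Omega$, with compact sublevel sets, and let $\mathfrak m\propto e^{-\Phi}$ be a probability measure. Let $\Omega'\Subset\Omega$ be a connected finite union of open balls. Suppose that a smooth vector field $b$ satisfies $b\cdot\nabla\Phi\in L^1(\mathfrak m)$ and
\[
b\cdot\nabla\Phi-\dv b\ge c_0-C_0\one_{\Omega'},\qquad c_0,C_0>0.
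\]
Then every bounded smooth $g$ satisfies
\[
\Var_{\mathfrak m}g\le C\int\big(|b\cdot\nabla g|^2+\one_{\Omega'}|\nabla g|^2\big)\dd\mathfrak m,
\]
where $C$ depends only on $c_0,C_0,\Omega'$ and the oscillation of $\Phi$ on $\Omega'$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite and that $g_{\Omega'}=0$. With $\zeta_R=\chi(\Phi/R)$, integration by parts gives
\[
\int g^2\zeta_R(b\cdot\nabla\Phi-\dv b)\dd\mathfrak m=2\int\zeta_R\,g\,b\cdot\nabla g\dd\mathfrak m+O(1/R).
\]
Letting $R\to\infty$, we get $c_0\|g\|^2\le2\|g\|\,\|b\cdot\nabla g\|+C_0\|g\one_{\Omega'}\|^2$, with norms in $L^2(\mathfrak m)$. Conclude with Young's inequality and the Poincar\'e inequality on $\Omega'$.
\end{proof}

The next lemma is a pairwise form of \cite[Lemma 4.2]{LM}.

\begin{lemma}\label{lem:spread}
The field $\mathbf s=\nabla\sum_z|z|$ satisfies $\mathbf s\cdot\nabla|z|\ge1$ on $\D$, for each $z$.
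\end{lemma}

\begin{proof}
The case $N=1$ is immediate. For $N\ge2$, put $e_{ij}=(q_i-q_j)/|q_i-q_j|$. The $i$th component of $\mathbf s$ is $\sum_{l\ne i}e_{il}$, so
\[
\mathbf s\cdot\nabla|q_i-q_j|=2+\sum_{l\ne i,j}(e_{il}-e_{jl})\cdot e_{ij}.
\]
Each term of the sum is nonnegative, since $(y/|y|-y'/|y'|)\cdot(y-y')\ge0$ for nonzero $y,y'$.
\end{proof}

For $Z_0=(s_0,y_0,\eta_0)\in\R^{1+2n}$, define the kinetic cylinder
\[
Q_r(Z_0)=\{-r^2<s-s_0\le0,\ |y-y_0-(s-s_0)\eta_0|<r^3,\ |\eta-\eta_0|<r\},
\]
and put $Q_r=Q_r(0)$.

\begin{lemma}\label{lem:kinetic}
Let $w$ be smooth near $\overline{Q_1}$ and satisfy
\[
\partial_sw+\eta\cdot\nabla_yw=\dv_\eta(\mathsf A\nabla_\eta w)+\mathsf B\cdot\nabla_\eta w+F\quad\text{in }Q_1,
\]
with $\mathsf A$ symmetric, $\frac12I\le\mathsf A\le2I$ and $|\mathsf B|\le1$.

\textup{(i)} We have $|w(0)|\le C_n(\|w\|_{L^1(Q_1)}+\|F\|_{L^\infty(Q_1)})$.

\textup{(ii)} If $\mathsf A=I$ and $F=0$, then $|\nabla_\eta w(0)|\le C_n\|w\|_{L^\infty(Q_1)}$.
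\end{lemma}

\begin{proof}
Part (i) is \cite[Proposition 12]{GM} with integrability exponent one, applied to the nonnegative subsolutions $w_+$ and $w_-$ with source $|F|$.

For (ii), put $\mathcal K=\partial_s+\eta\cdot\nabla_y-\Delta_\eta$. We claim that
\begin{equation}\label{eq:kolm}
|\nabla_\eta w(Z)|\le C\Big(r^{-1}\sup_{Q_r(Z)}|w|+r\sup_{Q_r(Z)}|\mathcal Kw|\Big)
\end{equation}
for smooth $w$. By translation and scaling, take $Z=0$ and $r=1$. Let $\zeta$ be a cutoff for $Q_1$ that equals one on $Q_{1/2}$. Then
\[
\mathcal K(\zeta w)=\zeta\mathcal Kw+w(\mathcal K\zeta+2\Delta_\eta\zeta)-2\dv_\eta(w\nabla_\eta\zeta).
\]
Represent $\zeta w$ by Kolmogorov's Gaussian fundamental solution. After elapsed time $s$, its $\eta$-gradient has $L^1$ norm at most $Cs^{-1/2}$, which controls the first term. The other two terms vanish near the pole, and the kernel is smooth away from it. One integration by parts then gives \eqref{eq:kolm}.

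For $Z\in Q_1$, let $\vartheta(Z)=\sup\{r:Q_r(Z)\subset Q_1\}\le1$, and put $m=\sup_{Q_1}\vartheta|\nabla_\eta w|<\infty$. If $Z'\in Q_r(Z)$, then $Q_r(Z')\subset Q_{2r}(Z)$. So $\vartheta\ge\vartheta(Z)/2$ on $Q_{\delta\vartheta(Z)}(Z)$ when $\delta\le1/2$. Since $|\mathcal Kw|\le|\nabla_\eta w|$, estimate \eqref{eq:kolm} with $r=\delta\vartheta(Z)$ gives
\[
m\le C\delta^{-1}\|w\|_{L^\infty(Q_1)}+2C\delta m.
\]
Choose $\delta$ small and use $\vartheta(0)=1$.
\end{proof}

\section{Well-posedness of \eqref{eq:rLE}}\label{app:wp}

\begin{proof}[Proof of Proposition \ref{prop:wp}]
The coefficients are smooth on $\X$, so there is a unique strong solution until it leaves every compact set. By \eqref{eq:SH}, for $\theta\in(0,1]$,
\[
\Lc e^{\theta H}=\theta e^{\theta H}\big(\dv(\Db\nabla K)-(1-\theta)\Gamma(H)\big)\le ne^{\theta H}.
\]
Thus $e^{\theta H(X_t)-nt}$, stopped on leaving a sublevel set of $H$, is a nonnegative supermartingale. These sets are compact, so this gives global existence and \eqref{eq:tail}.

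Let $f\in C_c^\infty(\X)$. Cut off the coefficients smoothly outside $\{H\le R\}$. The semigroup of the modified equation gives a classical solution of $\partial_tu=\Lc u$ on $\{H<R\}$. By \eqref{eq:tail}, these solutions converge locally uniformly to $u=P_tf$ as $R\to\infty$. So $u$ is a continuous distributional solution. Since $\Db$ and $\nabla^2K$ are invertible, $\partial_t-\Lc$ satisfies H\"ormander's bracket condition. Hence $u$ is smooth for $t>0$ by \cite{Hor}.

Integrating the equation against $\chi_R\dd\pi$ gives $\frac{\mathrm d}{\mathrm dt}\int u\chi_R\dd\pi=\int u\,\Sc\chi_R\dd\pi$. Letting $R\to\infty$ and using \eqref{eq:cutoff} proves that $\pi$ is invariant.

Finally, put $\Phi=(1+H)^m$ and integrate $(\Lc-\partial_t)u^2=2\Gamma(u)$ against $\chi_R\Phi\dd\pi$. We have $\Ac(\chi_R\Phi)=0$, and $|\Sc(\chi_R\Phi)|\le C_m(1+H)^{m+1}$ by \eqref{eq:SH}. Monotone and dominated convergence give
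\[
\int u(t)^2\Phi\dd\pi+2\int_s^t\!\int\Gamma(u)\Phi\dd\pi\dd t'=\int u(s)^2\Phi\dd\pi+\int_s^t\!\int u^2\,\Sc\Phi\dd\pi\dd t'.
\]
The case $m=0$ is \eqref{eq:energy}. The general case and \eqref{eq:basic} give \eqref{eq:wenergy}.
\end{proof}

\end{document}
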